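\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\G{\mathbb G}
\newcommand\GG{\widetilde{\mathbb G}}
\newcommand\E{\mathbb E}
\newcommand\La{\Lambda}
\newcommand\epsi{\varepsilon}
\newcommand\Prob{\operatorname{Prob}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ccdot{\,\cdot\,}
\renewcommand\L{\mathfrak L}
\renewcommand\P{\mathscr P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Extended Gelfand--Tsetlin graph and exponential variables]{Extended Gelfand--Tsetlin graph, its Feller property, and exponential random variables}
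\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olshanski proved that the Markov kernels attached to the extended Gelfand--Tsetlin graph and to its $q$-boundary are Feller. We give a short and self-contained proof of this theorem. It rests on one observation: a random variable distributed according to a $q$-B-spline, when multiplied by a suitable independent positive factor, becomes a linear combination of independent exponential variables, with the knots as coefficients. The proof treats the finite levels and the boundary together, and it yields a rate of decay at infinity that does not depend on the levels.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

The \emph{extended Gelfand--Tsetlin graph} $\G$ was introduced by Gorin and Olshanski \cite{GO} in order to construct a $q$-analogue of harmonic analysis on the group $U(\infty)$. Its $N$th level $\G_N$ consists of the $N$-point configurations on a two-sided $q$-lattice, and the levels are linked by stochastic matrices $\La^N_K$, $N>K$. Allowing points to disappear at the origin, one obtains locally compact completions $\GG_N$ of the levels and a locally compact boundary $\GG_\infty$.

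The main result of Olshanski's paper \cite{Ols} (Theorems 9.1 and 9.5 there) says that the kernels $\La^N_K:\GG_N\dashrightarrow\GG_K$ and $\La^\infty_K:\GG_\infty\dashrightarrow\GG_K$ are \emph{Feller}: they preserve the class of continuous functions vanishing at infinity. This is a hypothesis of the method by which Borodin and Olshanski \cite{BO} construct Markov processes on boundaries. The proof in \cite{Ols} has four stages. The images of a family of determinantal test functions are computed as multiple contour integrals. The test functions are extended to $\GG_K$ by means of a $q$-Hermite--Genocchi formula. Their span is shown to be dense, by induction over a stratification of $\GG_K$. Finally, the formulas are carried over to $N=\infty$. We know of no other proof in the literature; the later paper \cite{Ols-Jacobi} works with compact spaces of configurations, where the question of decay at infinity does not arise.

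The purpose of the present note is to replace all four stages by a single inequality. Let $\|X\|$ be the largest absolute value of a point of a configuration $X$. We show that
\begin{equation}\label{eq1.A}
\La^N_K\bigl(X,\{Y:\|Y\|\le a\}\bigr)\le\frac{8}{1-q}\cdot\frac a{\|X\|}, \qquad 1\le K<N\le\infty.
\end{equation}
Interlacing reduces \eqref{eq1.A} to the case $K=1$. In that case, if $\eta$ has distribution $\La^N_1(X,\ccdot)$ and $E_1,\dots,E_N$ are independent standard exponential variables, then
\begin{equation}\label{eq1.B}
\eta\cdot(E_1+qE_2+\dots+q^{N-1}E_N)\overset{d}{=}x_1E_1+\dots+x_NE_N.
\end{equation}
The factor next to $\eta$ has mean less than $1/(1-q)$, while the right-hand side has a density bounded by $1/\|X\|$. So $\eta$ is unlikely to be small. The note is organized as follows.

Section \ref{sect2} contains the definitions. In Sections \ref{sect3} and \ref{sect4} we compute the moments of the kernels and use them to construct the kernels on the completed spaces. These two sections follow \cite[Section 2]{GO} and \cite[Sections 4 and 6]{Ols}, and no novelty is claimed for them. They are included with proofs, so that no result of those papers is assumed.

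Section \ref{sect5} contains the new argument. There we prove \eqref{eq1.B} and \eqref{eq1.A} and deduce the Feller property (Theorem \ref{thm5.A}).

Section \ref{sect6} is not needed for that theorem. It shows that the identification of $\GG_\infty$ with the boundary, due to \cite{GO} and \cite{Ols}, follows quickly from Section \ref{sect5}.

Section \ref{sect7} describes the antecedents of \eqref{eq1.B}, in particular the classical representation of B-splines and a factorization of the exponential law due to Bertoin and Yor. It also extends the estimate to the Macdonald case.

\section{Preliminaries}\label{sect2}

\subsection{Markov kernels}

We write $\P(\mathfrak X)$ for the set of Borel probability measures on a space $\mathfrak X$, and $\langle F,M\rangle$ for the integral of a function $F$ against a measure $M$. A Markov kernel $\La:\mathfrak X\dashrightarrow\mathfrak Y$ acts on functions by $\La F(X)=\langle F,\La(X,\ccdot)\rangle$ and on measures by $\langle F,M\La\rangle=\langle\La F,M\rangle$. For a locally compact space $\mathfrak X$, let $C_0(\mathfrak X)$ be the space of real continuous functions vanishing at infinity. The kernel $\La$ is \emph{Feller} if it maps $C_0(\mathfrak Y)$ into $C_0(\mathfrak X)$.

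\subsection{The lattice and the matrices $\La^N_K$}

Fix $q\in(0,1)$ and $\zeta_-<0<\zeta_+$, and put
$$
\L:=\zeta_-q^{\Z}\cup\zeta_+q^{\Z}\subset\R.
$$
For two points $u<v$ of $\L$, put
$$
I(u,v):=\begin{cases} [u,v)\cap\L, & u<v<0,\\
[u,v]\cap\L, & u<0<v,\\
(u,v]\cap\L, & 0<u<v.\end{cases}
$$
Let $\G_N$ be the set of $N$-point subsets $X=(x_1<\dots<x_N)$ of $\L$, and let $V(X):=\prod_{i<j}(x_j-x_i)$. For $X\in\G_{N+1}$, the sets $I(x_i,x_{i+1})$ are disjoint and follow one another from left to right. We write $Y\prec X$ if $Y\in\G_N$ and $y_i\in I(x_i,x_{i+1})$ for $i=1,\dots,N$. Define
\begin{equation}\label{eq2.A}
\La^{N+1}_N(X,Y):=\prod_{i=1}^N(1-q^i)|y_i|\cdot\frac{V(Y)}{V(X)} \qquad\text{if $Y\prec X$},
\end{equation}
and $\La^{N+1}_N(X,Y):=0$ otherwise. For $N>K\ge1$, let $\La^N_K$ be the matrix product $\La^N_{N-1}\cdots\La^{K+1}_K$.

\subsection{Spaces of configurations}

\begin{definition}\label{def2.A}
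Let $\GG_\infty$ be the set of all bounded subsets of $\L$, finite or infinite. A base of neighborhoods of $X\in\GG_\infty$ is formed by the sets of configurations that agree with $X$ outside $(-\epsi,\epsi)$, where $\epsi>0$. For finite $N$, let $\GG_N\subset\GG_\infty$ be the closed countable subspace of configurations with at most $N$ points.
\end{definition}

Put $\|X\|:=\max_{x\in X}|x|$ and $\|\varnothing\|:=0$. This is a continuous function on $\GG_\infty$. For $a>0$ and $1\le N\le\infty$, put
$$
\GG_N[a]:=\{X\in\GG_N:\|X\|\le a\}.
$$
The set $\GG_\infty[a]$ is open in $\GG_\infty$. It is also compact and metrizable, being the product space $\{0,1\}^{\L\cap[-a,a]}$. Hence the sets $\GG_N[a]$ are open and compact in $\GG_N$, and they exhaust it. Thus $\GG_N$ is locally compact, and $X\to\infty$ in $\GG_N$ means $\|X\|\to\infty$.

\begin{remark}
In \cite{Ols}, the space $\GG_N$ with finite $N$ is defined as the closure of $\G_N$ in $\R^N$. Deleting the zero coordinates maps this closure bijectively onto our $\GG_N$. The map is continuous because the points of $\L$ are isolated, and it matches the open compact sets $\{\|X\|\le a\}$ of the two spaces. So it is a homeomorphism.
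\end{remark}

\subsection{Symmetric functions}

Let $\Sym$ be the real algebra of symmetric functions \cite[Chapter I]{M}. The series $\sum_{x\in X}x^k$, $k\ge1$, converge uniformly on each $\GG_\infty[a]$, so every element of $\Sym$ defines a continuous function on $\GG_\infty$. Let $S_\nu$ be the Schur function indexed by a partition $\nu$. It vanishes on $\GG_N$ if the length $\ell(\nu)$ exceeds $N$. For $\ell(\nu)\le N\le\infty$, put
$$
c_\nu(N):=S_\nu(1,q,\dots,q^{N-1}), \qquad c_\nu(\infty):=S_\nu(1,q,q^2,\dots).
$$
These numbers are positive and finite, and $c_\nu(N)\to c_\nu(\infty)$ as $N\to\infty$.

\begin{lemma}\label{lemma2.A}
Let $1\le N\le\infty$ and $a>0$. A measure $M\in\P(\GG_N[a])$ is determined by the numbers $\langle S_\nu,M\rangle$, $\ell(\nu)\le N$. If these numbers converge along a sequence of measures from $\P(\GG_N[a])$, then the sequence converges weakly in $\P(\GG_N[a])$.
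\end{lemma}

\begin{proof}
The zeros of the entire function $\prod_{x\in X}(1+xz)$ determine $X$, and its Taylor coefficients are symmetric functions of $X$. So $\Sym$ separates configurations. By the Stone--Weierstrass theorem, the functions $S_\nu$ with $\ell(\nu)\le N$ span a dense subspace of $C(\GG_N[a])$. Both claims follow, since $\GG_N[a]$ is compact.
\end{proof}

\section{Moments of the kernels $\La^N_K$}\label{sect3}

\begin{proposition}[Gorin--Olshanski \cite{GO}]\label{prop3.A}
Let $1\le K<N<\infty$ and $X\in\G_N$. Then $\La^N_K(X,\ccdot)$ is a probability measure concentrated on the configurations $Y$ with $\|Y\|\le\|X\|$, and
\begin{equation}\label{eq3.A}
\langle S_\nu,\La^N_K(X,\ccdot)\rangle=\frac{c_\nu(K)}{c_\nu(N)}\,S_\nu(X), \qquad \ell(\nu)\le K.
\end{equation}
\end{proposition}

\begin{proof}
All the claims are preserved under multiplication of the matrices, so we may assume $N=K+1$. The claim about the support is clear from the definition of $Y\prec X$.

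For $u<v$ in $\L$ and $m\ge1$, summing geometric progressions gives
\begin{equation}\label{eq3.B}
v^m-u^m=(1-q^m)\sum_{y\in I(u,v)}|y|\,y^{m-1}.
\end{equation}
Put $m_0:=0$ and $m_j:=\nu_{K+1-j}+j$ for $j=1,\dots,K$. Then $V(X)S_\nu(X)$ is the determinant of the matrix $[x_i^{m_j}]$, where $1\le i\le K+1$ and $0\le j\le K$. Its first column consists of ones. Taking differences of consecutive rows and applying \eqref{eq3.B} in each row, we obtain
\begin{align*}
V(X)S_\nu(X)&=\det\bigl[x_{i+1}^{m_j}-x_i^{m_j}\bigr]_{i,j=1}^K\\
&=\prod_{j=1}^K(1-q^{m_j})\sum_{Y\prec X}|y_1\cdots y_K|\,\det\bigl[y_i^{m_j-1}\bigr]_{i,j=1}^K.
\end{align*}
The last determinant is $V(Y)S_\nu(Y)$. By \eqref{eq2.A}, this means that
$$
\langle S_\nu,\La^{K+1}_K(X,\ccdot)\rangle=\kappa_\nu S_\nu(X), \qquad \kappa_\nu:=\prod_{j=1}^K\frac{1-q^j}{1-q^{m_j}}.
$$
For $\nu=\varnothing$ we have $\kappa_\nu=1$, so the total mass is $1$. Finally, take $X=\zeta_+\{1,q,\dots,q^K\}$. The only configuration $Y\prec X$ is $\zeta_+\{1,q,\dots,q^{K-1}\}$, and the homogeneity of $S_\nu$ gives $\kappa_\nu=c_\nu(K)/c_\nu(K+1)$.
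\end{proof}

\section{The kernels on the completed spaces}\label{sect4}

Fix a positive integer $K$. By a \emph{pair} we mean $(N,X)$ with $K<N\le\infty$ and $X\in\GG_N$. Pairs converge if both components do, the second one in $\GG_\infty$. Call a pair \emph{basic} if $N<\infty$ and $X\in\G_N$.

Every pair is a limit of basic pairs. For finite $N$, complete $X$ to an $N$-point configuration by points tending to $0$. For $N=\infty$, replace the part of $X$ in $(-1/n,1/n)$ by $n$ points of $\L$ from that interval, and let $n\to\infty$.

\begin{proposition}[cf. \cite{Ols}]\label{prop4.A}
For every pair $(N,X)$ there is a unique compactly supported measure $\La^N_K(X,\ccdot)\in\P(\GG_K)$ satisfying \eqref{eq3.A}. Moreover{\rm:}

{\rm(i)} it is concentrated on $\GG_K[a]$ whenever $X\in\GG_N[a]${\rm;}

{\rm(ii)} it depends on the pair $(N,X)$ continuously in the weak topology{\rm;}

{\rm(iii)} $\La^N_L\La^L_K=\La^N_K$ for $K<L<N\le\infty$.
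\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lemma2.A}. For basic pairs, Proposition \ref{prop3.A} gives existence and (i).

Let $(N_n,X_n)\to(N,X)$, and suppose that existence and (i) are known for all the pairs $(N_n,X_n)$. Take any $a>0$ with $\|X\|\le a$. Since $\GG_\infty[a]$ is open, it contains $X_n$ for large $n$, and then $\La^{N_n}_K(X_n,\ccdot)$ is concentrated on $\GG_K[a]$. The right-hand side of \eqref{eq3.A} is continuous in $(N,X)$. By Lemma \ref{lemma2.A}, the measures $\La^{N_n}_K(X_n,\ccdot)$ converge weakly to a probability measure on $\GG_K[a]$ that satisfies \eqref{eq3.A} for $(N,X)$.

Applied to sequences of basic pairs, this argument proves existence and (i) in general. Applied then to arbitrary sequences, it proves (ii). Claim (iii) follows from uniqueness, because $\La^N_L\La^L_K(X,\ccdot)$ is compactly supported and satisfies \eqref{eq3.A}.
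\end{proof}

These are exactly the kernels of \cite{Ols}. For finite $N$ they are defined there as the weakly continuous extensions of the matrices $\La^N_K$ (Proposition 4.2), and for $N=\infty$ they are characterized by the relations \eqref{eq3.A} (Theorem 6.2).

\section{The Feller property}\label{sect5}

\begin{theorem}\label{thm5.A}
For all $1\le K<N\le\infty$, the kernel $\La^N_K:\GG_N\dashrightarrow\GG_K$ is Feller.
\end{theorem}

We prove two lemmas first. Let $E_1,E_2,\dots$ be independent random variables with density $e^{-s}$, $s>0$.

\begin{lemma}\label{lemma5.A}
Let $2\le N<\infty$ and $X=(x_1<\dots<x_N)\in\G_N$. Let $\eta$ be a random point of $\L$ with distribution $\La^N_1(X,\ccdot)$, independent of the $E_i$. Put
$$
\xi:=\sum_{i=1}^Nq^{i-1}E_i, \qquad \sigma:=\sum_{i=1}^Nx_iE_i.
$$
Then $\eta\xi$ and $\sigma$ have the same distribution.
\end{lemma}

\begin{proof}
Let $h_m=S_{(m)}$ be the complete homogeneous symmetric function. Since $\E E_i^k=k!$, the multinomial theorem gives
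$$
\E\sigma^m=m!\,h_m(X), \qquad \E\xi^m=m!\,h_m(1,q,\dots,q^{N-1}).
$$
By \eqref{eq3.A} with $K=1$,
$$
\E\eta^m=\frac{h_m(X)}{h_m(1,q,\dots,q^{N-1})}.
$$
Hence $\eta\xi$ and $\sigma$ have the same moments. Both are bounded in absolute value by $\|X\|(E_1+\dots+E_N)$. Therefore their moment generating functions are finite near $0$, and the moments determine the distribution.
\end{proof}

\begin{lemma}\label{lemma5.B}
For $1\le K<N\le\infty$, every nonempty $X\in\GG_N$, and every $a>0$,
\begin{equation}\label{eq5.A}
\La^N_K(X,\GG_K[a])\le\frac{8a}{(1-q)\|X\|}.
\end{equation}
\end{lemma}

\begin{proof}
The indicator of $\GG_K[a]$ is continuous. By Proposition \ref{prop4.A}(ii), both sides of \eqref{eq5.A} are continuous in $(N,X)$, so we may assume that the pair is basic. We use the notation of Lemma \ref{lemma5.A}.

If $K\ge2$, then $\La^N_1=\La^N_K\La^K_1$, and $\La^K_1(Y,\GG_1[a])=1$ for all $Y\in\GG_K[a]$. Hence, for every $K\ge1$,
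$$
\La^N_K(X,\GG_K[a])\le\La^N_1(X,\GG_1[a])=\Prob(|\eta|\le a).
$$

Put $b:=2/(1-q)$. Since $\E\xi<b/2$, Markov's inequality gives $\Prob(\xi\le b)\ge1/2$. Next, one of the independent summands $x_iE_i$ of $\sigma$ has $|x_i|=\|X\|$. Its density is bounded by $1/\|X\|$, and therefore so is the density of $\sigma$. By the independence of $\eta$ and $\xi$ and by Lemma \ref{lemma5.A},
$$
\tfrac12\Prob(|\eta|\le a)\le\Prob(|\eta\xi|\le ab)=\Prob(|\sigma|\le ab)\le\frac{2ab}{\|X\|}.
$$
This proves \eqref{eq5.A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5.A}]
Let $F\in C_0(\GG_K)$. The function $\La^N_KF$ is continuous by Proposition \ref{prop4.A}(ii). By Lemma \ref{lemma5.B}, for every $a>0$ and $X\ne\varnothing$,
\begin{equation}\label{eq5.B}
|\La^N_KF(X)|\le\sup_{\|Y\|>a}|F(Y)|+\frac{8a}{(1-q)\|X\|}\,\sup_Y|F(Y)|.
\end{equation}
With $a=\|X\|^{1/2}$, both terms tend to $0$ as $\|X\|\to\infty$.
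\end{proof}

\begin{remark}
Apart from the constant, \eqref{eq5.A} is the best bound valid for all $N$ and $K$. Take $X=\{\zeta_+\}\in\GG_2$. The measure with weights $(1-q)q^k$ at the points $\zeta_+q^k$, $k\ge0$, satisfies \eqref{eq3.A}, so it equals $\La^2_1(X,\ccdot)$. For $a=\zeta_+q^k$ it gives $\GG_1[a]$ the mass $a/\|X\|$.
\end{remark}

\section{The $q$-boundary}\label{sect6}

A sequence $\{M_K\in\P(\GG_K):K\ge1\}$ is a \emph{coherent family} if $M_{K+1}\La^{K+1}_K=M_K$ for all $K$. The \emph{boundary} is the set of extreme points of the convex set of coherent families. The next theorem justifies calling the $\La^\infty_K$ boundary kernels.

\begin{theorem}[cf. {\cite[Theorem 3.12]{GO}, \cite[Theorem 6.2]{Ols}}]\label{thm6.A}
The map $M\mapsto\{M\La^\infty_K\}$ is an affine bijection of $\P(\GG_\infty)$ onto the set of coherent families. In particular, $X\mapsto\{\La^\infty_K(X,\ccdot)\}$ is a bijection of $\GG_\infty$ onto the boundary.
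\end{theorem}

\begin{proof}
The family $\{M\La^\infty_K\}$ is coherent by Proposition \ref{prop4.A}(iii). Below, measures on $\GG_K$ are also viewed as measures on $\GG_\infty$.

\emph{Step} 1: \emph{injectivity}. Let $X\in\GG_\infty[a]$. The measures $\La^\infty_K(X,\ccdot)$ are concentrated on $\GG_\infty[a]$, and \eqref{eq3.A} shows that $\langle S_\nu,\La^\infty_K(X,\ccdot)\rangle\to S_\nu(X)$ as $K\to\infty$. By Lemma \ref{lemma2.A}, they converge weakly to the delta measure at $X$. By dominated convergence, $M\La^\infty_K\to M$ weakly for every $M\in\P(\GG_\infty)$. So the family determines $M$.

\emph{Step} 2: \emph{uniform approximation}. For $F\in C_0(\GG_K)$,
\begin{equation}\label{eq6.A}
\lim_{N\to\infty}\,\sup_{X\in\GG_N}|\La^N_KF(X)-\La^\infty_KF(X)|=0.
\end{equation}
Otherwise the difference stays away from $0$ along some pairs $(N_n,X_n)$ with $N_n\to\infty$. Since \eqref{eq5.B} is uniform in $N$, the numbers $\|X_n\|$ are bounded. Then a subsequence of $\{X_n\}$ converges, which contradicts Proposition \ref{prop4.A}(ii).

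\emph{Step} 3: \emph{surjectivity}. Let $\{M_N\}$ be a coherent family. Along a subsequence, $M_N$ converges on all functions from $C_0(\GG_\infty)$ to a measure $M$ of mass at most $1$. For $F\in C_0(\GG_K)$, we have $\La^\infty_KF\in C_0(\GG_\infty)$ by Theorem \ref{thm5.A}. Together with \eqref{eq6.A}, this gives
$$
\langle F,M_K\rangle=\langle\La^N_KF,M_N\rangle\longrightarrow\langle\La^\infty_KF,M\rangle
$$
along the subsequence. Thus $M_K=M\La^\infty_K$ for all $K$, and in particular $M$ has mass $1$.

The last claim holds because the extreme points of $\P(\GG_\infty)$ are the delta measures.
\end{proof}

\section{Concluding remarks}\label{sect7}

\subsection{Antecedents of Lemma \ref{lemma5.A}}

As shown in \cite[Section 7]{Ols}, the measure $\La^N_1(X,\ccdot)$ is the $q$-B-spline of Simeonov and Goldman \cite{SG} with knots $X$. The classical B-spline is the distribution of $\sum x_iD_i$, where $(D_1,\dots,D_N)$ is uniform on the simplex (Curry and Schoenberg \cite{CS}). One may take $D_i=E_i/(E_1+\dots+E_N)$, and this vector is independent of $E_1+\dots+E_N$. So the $q=1$ version of \eqref{eq1.B} is a well-known fact.

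For $q<1$, the limit case of \eqref{eq1.B} in which $N=\infty$ and $X$ is a single point is also known. It says that the product of $\sum_{i\ge1}q^{i-1}E_i$ and an independent variable with moments $(1-q)\cdots(1-q^m)$ is exponential. This is the Poisson case of a factorization found by Bertoin and Yor \cite{BY}; see also Bertoin, Biane, and Yor \cite{BBY}.

Finally, taking $\E(1-z\eta\xi+\dots)$ term by term, that is, comparing the moment generating functions of the two sides of \eqref{eq1.B}, one gets
$$
\E\prod_{i=0}^{N-1}(1-zq^i\eta)^{-1}=\prod_{x\in X}(1-zx)^{-1}
$$
for small $|z|$, which is \cite[Proposition 3.1]{Ols}. The contribution of this note is to read that formula as an identity in law, and to notice that the resulting bound at level $1$ controls every level $K$.

\subsection{Related estimates}

Lemma 4.3 of \cite{Ols}, like Gorin's earlier result \cite[Proposition 5.3]{Gorin}, bounds from below the probability that the outermost point of $X$ survives down to level $1$. For $\|X\|>a$ this keeps $\La^N_1(X,\GG_1[a])$ away from $1$. That suffices for describing the boundary, but the Feller property requires convergence to $0$. For the continuous analogue of $\G$, the graph of spectra, the Feller property was proved by Assiotis \cite{A}, with the help of random matrices.

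\subsection{The Macdonald case}

For $q,t\in(0,1)$, Theorem A of \cite{Ols-Mac} provides $(q,t)$-analogues of the matrices $\La^N_K$, $N<\infty$. They do not increase $\|X\|$, and a variable $\eta$ with distribution $\La^N_1(X,\ccdot)$ has the moments $g_m(X)/g_m(1,t,\dots,t^{N-1})$, where
$$
\sum_{m\ge0}g_m(X)z^m=\prod_{x\in X}\prod_{k\ge0}\frac{1-tq^kxz}{1-q^kxz}.
$$
Put $W:=\sum_{k\ge1}q^{k-1}B_kE_k$, where the $B_k$ are independent of each other and of the $E_k$, and equal $0$ or $1$ with probabilities $t$ and $1-t$. Then $\E e^{zW}=\prod_{k\ge0}(1-tq^kz)/(1-q^kz)$ for $|z|<1$. With independent copies $W_i$ of $W$, the proof of Lemma \ref{lemma5.A} gives
$$
\eta\sum_{i=1}^Nt^{i-1}W_i\overset{d}{=}\sum_{i=1}^Nx_iW_i.
$$
The factor next to $\eta$ again has mean less than $1/(1-q)$. Let $Q(\delta):=\sup_s\Prob(s\le W\le s+\delta)$. The proof of Lemma \ref{lemma5.B} now yields
$$
\La^N_K\bigl(X,\{Y:\|Y\|\le a\}\bigr)\le2\,Q\!\left(\frac{4a}{(1-q)\|X\|}\right).
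$$
Almost surely some $B_k$ equals $1$, so $W$ has no atoms and $Q(\delta)\to0$ as $\delta\to0$. Thus the decay at infinity is uniform in $N$ and $K$ in the Macdonald case as well.

\begin{thebibliography}{99}

\bibitem{A} T. Assiotis, \emph{Hua--Pickrell diffusions and Feller processes on the boundary of the graph of spectra}. Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020); arXiv:1703.01813.

\bibitem{BBY} J. Bertoin, P. Biane, and M. Yor, \emph{Poissonian exponential functionals, $q$-series, $q$-integrals, and the moment problem for log-normal distributions}. In: Seminar on Stochastic Analysis, Random Fields and Applications IV, Progr. Probab. \textbf{58}, Birkh\"auser, 2004, 45--56.

\bibitem{BY} J. Bertoin and M. Yor, \emph{On subordinators, self-similar Markov processes and some factorizations of the exponential variable}. Electron. Comm. Probab. \textbf{6} (2001), 95--106.

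\bibitem{BO} A. Borodin and G. Olshanski, \emph{Markov processes on the path space of the Gelfand--Tsetlin graph and on its boundary}. J. Funct. Anal. \textbf{263} (2012), 248--303; arXiv:1009.2029.

\bibitem{CS} H. B. Curry and I. J. Schoenberg, \emph{On P\'olya frequency functions IV: The fundamental spline functions and their limits}. J. Analyse Math. \textbf{17} (1966), 71--107.

\bibitem{Gorin} V. Gorin, \emph{The $q$-Gelfand--Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices}. Adv. Math. \textbf{229} (2012), 201--266; arXiv:1011.1769.

\bibitem{GO} V. Gorin and G. Olshanski, \emph{A quantization of the harmonic analysis on the infinite-dimensional unitary group}. J. Funct. Anal. \textbf{270} (2016), 375--418; arXiv:1504.06832.

\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd edition. Oxford University Press, 1995.

\bibitem{Ols} G. Olshanski, \emph{Extended Gelfand--Tsetlin graph, its $q$-boundary, and $q$-B-splines}. Funct. Anal. Appl. \textbf{50} (2016), 107--130; arXiv:1607.04201.

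\bibitem{Ols-Mac} G. Olshanski, \emph{Macdonald polynomials and extended Gelfand--Tsetlin graph}. Selecta Math. \textbf{27} (2021); arXiv:2007.06261.

\bibitem{Ols-Jacobi} G. Olshanski, \emph{Infinite-dimensional $q$-Jacobi Markov processes}. arXiv:2502.20813.

\bibitem{SG} P. Simeonov and R. Goldman, \emph{Quantum B-splines}. BIT Numer. Math. \textbf{53} (2013), 193--223.

\end{thebibliography}

\end{document}
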